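\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\bfa}{\mathbf a}
\newcommand{\bfu}{\mathbf u}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title[Continued fractions with algebraic partial quotients]{On the transcendence of continued fractions with algebraic partial quotients}
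\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\xi$ be a continued fraction whose partial quotients are positive elements of a real number field $K$ and form a linearly recurrent word, for instance a fixed point of a primitive substitution. We show that $\xi$ is transcendental, unless it lies in $K$ or has only finitely many complete quotients. In particular, it is never algebraic of degree at least three over $K$. Nothing is assumed on the denominators or on the conjugates of the partial quotients. The same result holds for products of arbitrary invertible $2\times 2$ algebraic matrices, at any place where the Lyapunov exponent is positive. The proof uses return words and an auxiliary polynomial to pass to a function field, where we apply the arithmetic Hodge index theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bfa=a_1a_2\ldots$ be an infinite word over a finite set of positive real algebraic numbers, and let $K$ be the field generated by its letters. The continued fraction
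\begin{equation}\label{cf}
\xi=[a_1;a_2,a_3,\ldots]=a_1+\cfrac{1}{a_2+\cfrac{1}{a_3+\cdots}}
\end{equation}
converges, and the numbers $[a_n;a_{n+1},\ldots]$ are its complete quotients. When $\bfa$ is ultimately periodic, $\xi$ has degree at most two over $K$. One expects that a word with a simple combinatorial structure never yields an algebraic number of higher degree.

We recall two ways of expressing that a word $\bfu$ is simple. The first is to bound the number $p(n,\bfu)$ of its factors of length $n$. The second is to bound the gaps between occurrences: $\bfu$ is \emph{linearly recurrent} if there is a positive integer $C$ such that, for every $n$, each factor of length $n$ occurs in each factor of length $Cn$. This implies $p(n,\bfu)\le Cn$. Fixed points of primitive substitutions are linearly recurrent, and so are all uniformly recurrent automatic or morphic words \cite{DHS,Dur}. Examples are the Thue--Morse, Fibonacci, Rudin--Shapiro and regular paperfolding words.

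For integer partial quotients, the expectation was confirmed by Bugeaud, after work of Adamczewski and Bugeaud \cite{AB} and of many others.

\begin{theorem}[\cite{Bu}]\label{thmBu}
Let $\bfa$ be a word of positive integers which is not ultimately periodic. If $p(n,\bfa)/n$ does not tend to infinity, then the number \eqref{cf} is transcendental.
\end{theorem}

The proof rests on the Subspace Theorem and on the fact that the height of a convergent is comparable to its denominator. Similar results hold in other arithmetic situations; see \cite{Si,Ar}. For general algebraic partial quotients, even rational ones, the other places of $K$ increase the heights of the convergents without improving the approximation. The known criteria compensate for this by requiring long repetitions. The closest to our subject is due to Bugeaud, Hubert and Schmidt. It concerns Rosen continued fractions, whose partial denominators are integer multiples of $2\cos(\pi/m)$.

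\begin{theorem}[\cite{BHS}]\label{thmBHS}
Let $m>3$ and let $D$ be the degree of $K=\mathbb Q(2\cos(\pi/m))$. Let $q_n$ be the denominators of the convergents of an infinite Rosen continued fraction $\xi$. Put $b=\liminf q_n^{1/n}$ and assume that $B=\limsup q_n^{1/n}$ is finite. If the word of partial quotients has arbitrarily long prefixes $U_nV_n^{w_n}$ with
\begin{equation}\label{condBHS}
\limsup_{n\to\infty}\frac{|U_n|+w_n|V_n|}{2|U_n|+|V_n|}>\frac{3D}{2}\cdot\frac{\log B}{\log b},
\end{equation}
then $\xi$ is transcendental or has degree at most two over $K$.
\end{theorem}

A cube-free word, such as the Thue--Morse word, never satisfies \eqref{condBHS}. The same obstacle arises for expansions in an algebraic base. There it has been removed for automatic words \cite{AF}, Sturmian words \cite{BL} and certain dendric words \cite{SS}. We remove it for continued fractions, for all linearly recurrent words and all positive algebraic partial quotients.

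\begin{theorem}\label{thm1}
Let $\bfa$ be a linearly recurrent word whose letters are positive elements of a real number field $K$, and let $\xi$ be given by \eqref{cf}. If $\xi$ is algebraic and does not lie in $K$, then it is quadratic over $K$ and has only finitely many distinct complete quotients.
\end{theorem}

Suppose, for example, that the letters are at least $1$ and differ pairwise by at least $1$. Then a complete quotient determines all the following partial quotients. Hence, if $\bfa$ is not ultimately periodic, $\xi$ lies in $K$ or is transcendental. In general, aperiodicity does not force transcendence: every concatenation of the two blocks $(3/2)$ and $(1,1/2)$ gives $\xi=2$.

Theorem~\ref{thm1} is a special case of a result on products of matrices. Let $\bfu=u_1u_2\ldots$ be linearly recurrent, let $F$ be a field, and attach a matrix $g_a\in\GL_2(F)$ to each letter $a$. For a word $W=w_1\ldots w_n$ put $g_W=g_{w_1}\cdots g_{w_n}$, and write $G_n=g_{u_1\ldots u_n}$. For a column vector $x=(x_1,x_2)^{\mathsf T}$, let $x^\perp$ be the row $(-x_2,x_1)$. We shall see that, for every absolute value on $F$, the Lyapunov exponent
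$$
\Lambda=\lim_{n\to\infty}\frac1n\log\frac{\|G_n\|^2}{|\det G_n|}
$$
exists. When it is positive, there is a unique point $\xi$ of the projective line over the completion of $F$ whose representatives $x$ satisfy $\|x^\perp G_n\|=o(\|G_n\|)$. We call $\xi$ the \emph{limit point} at this absolute value, and we call the points $G_n^{-1}\xi$ its \emph{tails}. We speak of a limit point only when $\Lambda>0$.

\begin{theorem}\label{thm2}
Let $K$ be a number field, let $\bfu$ be linearly recurrent, and let $g_a\in\GL_2(K)$ for every letter $a$. Let $\xi$ be the limit point at a place of $K$, Archimedean or not. If $\xi$ is algebraic and does not lie in $\PP^1(K)$, then it is quadratic over $K$ and has only finitely many tails.
\end{theorem}

Conversely, a limit point with finitely many tails is fixed by a non-scalar matrix $G_{n'}G_n^{-1}$, so it has degree at most two. The matrices need not generate a discrete group or a free monoid. Thus Theorem~\ref{thm2} also applies to values of Stieltjes continued fractions at small algebraic points, and to Weyl functions of Jacobi matrices with algebraic, linearly recurrent coefficients, at algebraic energies where $\Lambda>0$. We do not decide whether a limit point in $\PP^1(K)$ can have infinitely many tails. Unlike Theorem~\ref{thmBu}, our result does not cover all words of linear complexity.

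The conjugates of an algebraic limit point are limit points at other places. We therefore consider all places together, and we deduce Theorem~\ref{thm2} from the following statement.

\begin{theorem}\label{thm3}
Let $F$ be a number field, or the function field of a smooth projective curve over $\Qbar$, whose places are then the points of the curve. Let $\bfu$ be linearly recurrent and let $g_a\in\GL_2(F)$ for every letter $a$. If two distinct points $\xi_1,\xi_2$ of $\PP^1(F)$ are limit points at places of $F$, then every limit point at a place of $F$ is equal to $\xi_1$ or $\xi_2$.
\end{theorem}

We do not use the Subspace Theorem. Section~\ref{secFF} treats function fields. On an arithmetic surface, the places where the products grow quickly support a divisor, and the value of the limit point splits this divisor into disjoint parts. The Hodge index theorem then produces a non-zero harmonic function, which would vanish near any place with a third limit point. The use of this theorem to obtain connectedness properties on arithmetic surfaces goes back to Bost \cite{Bost}. Characteristic zero matters here, since Thue--Morse continued fractions over $\mathbb F_2(z)$ are algebraic of degree four \cite{BH}.

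In Section~\ref{secNF} we cut $\bfu$ into return words at larger and larger scales, and we take the Zariski closure of the corresponding tuples of matrices. An auxiliary polynomial shows that a counterexample over a number field gives a counterexample over a curve. Working modulo the algebraic relations of such a sequence of points is an idea from Mahler's method; see \cite{AF2}.

\section{Auxiliary lemmas}

Throughout, $\bfu$ is linearly recurrent with constant $C$. Archimedean absolute values are induced by embeddings in $\CC$. We put $\theta=2$ for these and $\theta=1$ for the others. The norm of a vector is the largest absolute value of its coordinates. For $g=(g_{ij})\in\GL_2(F)$ we set
$$
\|g\|=\theta\max_{i,j}|g_{ij}|,\qquad d(g)=\log\frac{\|g\|^2}{|\det g|}.
$$
This norm is submultiplicative. The function $d$ is defined on $\PGL_2(F)$, it is subadditive, and $d(g)\ge\log\theta$.

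\subsection{Linearly recurrent words}

Let $\ell\ge1$. Cutting $\bfu$ at the beginning of every occurrence of its prefix of length $\ell$ gives a factorization $\bfu=W_1W_2\ldots$ into \emph{return words}. Number the distinct return words in order of appearance. The \emph{derived word} $\bfu^{(\ell)}$ is obtained by replacing each $W_j$ by its number. The next lemma is essentially contained in \cite{DHS}.

\begin{lemma}\label{return}
If $\bfu$ is not ultimately periodic, then $\ell/C<|W_j|\le C\ell$ for all $j$, and $\bfu^{(\ell)}$ is linearly recurrent with constant $2C^3$.
\end{lemma}

\begin{proof}
Let $U$ be the prefix of length $\ell$. The upper bound follows from the definition of $C$. If $q=|W_j|\le\ell/C$, then $U$ has period $q$ and contains every factor of length $q$. So $p(q,\bfu)\le q$, contrary to the Morse--Hedlund theorem. Finally, $W_{j+1}\ldots W_{j+n}U$ is a factor of length at most $2nC\ell$. It therefore occurs in any product of $2nC^3$ consecutive return words, and each of its occurrences is cut in the same way.
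\end{proof}

Fix an absolute value on $F$, and let $\lambda(n)$ be the maximum of $d(g_W)/n$ over the factors $W$ of length $n$. By subadditivity, $\lambda(N)\le\lambda(n)$ when $n$ divides $N$, and $\lambda(n)$ tends to its infimum, which we denote by $\Lambda$. The following lemma is a quantitative form of the uniform subadditive ergodic theorem of Damanik and Lenz \cite{DL}.

\begin{lemma}\label{growth}
Let $B\ge\lambda(1)$. Let $W$ be a factor of length $\ell$, and let $N\ge C\ell$ be a multiple of $n$. Then
\begin{equation}\label{eqgrowth}
\Bigl|\frac{d(g_W)}{\ell}-\lambda(n)\Bigr|\le 2C\bigl(\lambda(n)-\lambda(N)\bigr)+\frac{2Bn}{\ell}.
\end{equation}
Consequently, $d(g_W)=\Lambda|W|+o(|W|)$ uniformly over the factors $W$ of $\bfu$.
\end{lemma}

\begin{proof}
Every non-empty factor $V$ satisfies $d(g_V)\le\lambda(n)|V|+Bn$, which gives the upper bound for $d(g_W)$. A factor of length $N$ realizing $\lambda(N)$ contains $k=\lfloor N/(C\ell)\rfloor\ge N/(2C\ell)$ disjoint occurrences of $W$. Their complement consists of at most $k+1$ factors, so
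$$
\lambda(N)N\le k\,d(g_W)+\lambda(n)(N-k\ell)+(k+1)Bn.
$$
Division by $k\ell$ gives the lower bound. For the last assertion, let $N$, then $\ell$, then $n$ tend to infinity.
\end{proof}

\subsection{Stieltjes forms}

For $c\ne0$, let $t(c)$ be the M\"obius map $z\mapsto1/(1-cz)$. We recall Worpitzky's classical argument. If $|c|\le\varrho<\theta^{-2}$, then $t(c)$ maps the disc $|z|\le\theta$ into itself, with Lipschitz constant at most $\theta^2\varrho$. Hence, if $|c_j|\le\varrho$ for all $j$, the convergents
$$
\Phi_N=t(c_1)\cdots t(c_N)(0)
$$
tend to a limit $\Phi=\Phi(c_1,c_2,\ldots)$ in the completion of $F$, and
\begin{equation}\label{worp}
|\Phi-\Phi_N|\le\theta(\theta^2\varrho)^N,\qquad \Phi_1=1.
\end{equation}

\begin{definition}
A \emph{Stieltjes form} of $(G_n)$ is a family of identities
$$
G_{n_j}=T\,t(c_1)\cdots t(c_j)\,S_j,\qquad j\ge0,
$$
in $\PGL_2(F)$, where $(n_j)$ is increasing with bounded gaps, and where $c_j\in F^*$ and $S_j\in\PGL_2(F)$ take only finitely many values. The $c_j$ are its \emph{coefficients}. The form is \emph{contracting} for an absolute value if $\max_j|c_j|<\theta^{-2}$.
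\end{definition}

\begin{lemma}\label{limit}
Suppose that there is a contracting Stieltjes form, with $|c_j|\le\varrho<\theta^{-2}$ and with gaps at most $L$. Then $\Lambda\ge-L^{-1}\log(\theta^2\varrho)>0$, and the limit point exists and is equal to $T\Phi$. If $x$ represents this point and $x'$ represents another one, then, for large $n$,
\begin{equation}\label{eqlimit}
\|x^\perp G_n\|\ll\frac{|\det G_n|}{\|G_n\|},\qquad \|x'^\perp G_n\|\gg\|G_n\|.
\end{equation}
\end{lemma}

\begin{proof}
Represent $t(c_1)\cdots t(c_j)$ by $M=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)$. Its derivative at $0$ has absolute value $|\det M|/|\delta|^2\le(\theta^2\varrho)^j$, which gives the bound for $\Lambda$. Since $M$ maps the disc $|z|\le\theta$ into itself, we have $\theta|\gamma|<|\delta|$ and $\|M\|\ll|\delta|$. Put $\Phi'=\Phi(c_{j+1},c_{j+2},\ldots)$. Then $\Phi=M(\Phi')$ and
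$$
(1,-\Phi)\,M=\frac{\det M}{\gamma\Phi'+\delta}\,(1,-\Phi').
$$
We have $|\Phi'|\le1$ if $\theta=1$, and $|\Phi'|\le1/(1-2\varrho)<2$ if $\theta=2$. In both cases $|\gamma\Phi'+\delta|\gg|\delta|$, uniformly in $j$. Up to a scalar, every $G_n$ has the form $TMS$ with $S$ in a finite set, so the first estimate in \eqref{eqlimit} follows. It implies $\|x^\perp G_n\|=o(\|G_n\|)$. This gives the second estimate and the uniqueness of the limit point.
\end{proof}

We construct Stieltjes forms by a variant of the avalanche principle of Goldstein and Schlag \cite{GS}, written in terms of cross-ratios. Let $\bfu=W_1W_2\ldots$ be a factorization into non-empty words of bounded length. Put $h_j=g_{W_j}$, and let $h_0$ be the identity. Given vectors $y_0,y_1,\ldots$ from a finite set, put $z_j=h_1\cdots h_jy_j$. Suppose that any three consecutive $z_j$ define distinct points of $\PP^1(F)$, and set
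$$
c_j=\frac{\det(z_j,z_{j+1})\det(z_{j+2},z_{j+3})}{\det(z_j,z_{j+2})\det(z_{j+1},z_{j+3})},\qquad j\ge0.
$$
Let $T_j$ be the M\"obius map sending $\infty,0,1$ to $z_{j+1},z_{j+2},z_{j+3}$, and put $T=T_0$. The invariance of the cross-ratio gives
\begin{equation}\label{frames}
T_j=T_{j-1}\,t(c_j)\quad(j\ge1),\qquad T^{-1}(z_0)=1/c_0.
\end{equation}
Both $c_j$ and $S_j=T_j^{-1}h_1\cdots h_{j+1}$ depend only on $y_j,\ldots,y_{j+3}$ and $h_{j+1},h_{j+2},h_{j+3}$. We thus obtain a Stieltjes form, which does not depend on $y_0$.

Let $\mathcal Y$ consist of the column vectors with coordinates $(1,0)$, $(0,1)$ and $(1,1)$. We call the form \emph{standard} if, for $j\ge1$, the vector $y_j$ lies in $\mathcal Y$ and is a function of $(W_{j-1},W_j,W_{j+1},W_{j+2})$, where $W_0$ is empty. This function is the \emph{rule} of the form. A given factorization has only finitely many standard forms.

\begin{lemma}\label{avalanche}
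Suppose that, for all $j\ge1$,
\begin{equation}\label{hyp}
d(h_j)\ge\mu,\qquad d(h_j)+d(h_{j+1})-d(h_jh_{j+1})\le\mu/4.
\end{equation}

(i) Let $\omega\ge\theta$ satisfy $\mu>24\log\omega$. Let the $y_j$ have norm $1$ and satisfy
\begin{align*}
\omega\|h_{j-1}h_jy_j\|&\ge\|h_{j-1}h_j\| &&(j\ge1),\\
\omega\|y_j^\perp h_{j+1}h_{j+2}\|&\ge\|h_{j+1}h_{j+2}\| &&(j\ge0).
\end{align*}
Then any three consecutive $z_j$ define distinct points, and $|c_j|\le e^{-\mu/2}$ for $j\ge0$.

(ii) If $\mu>48\log\theta$, then there is a contracting standard form whose vectors satisfy the assumptions of (i) with $\omega=\theta^2$.
\end{lemma}

\begin{proof}
(i) Let $r,r'$ be rows and $y,y'$ columns. The number $(rhy)(r'hy')-(rhy')(r'hy)$ is equal to $\det h\,\det(r,r')\det(y,y')$. If $r$ and $y$ have norm $1$, we take coordinate vectors for $r'$ and $y'$ and get
\begin{equation}\label{entry}
\|rh\|\,\|hy\|\le\theta\max\{|rhy|\,\|h\|,\ |\det h|\}.
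\end{equation}
By \eqref{hyp}, $\|h_jh_{j+1}\|\ge e^{-\mu/8}\|h_j\|\,\|h_{j+1}\|$. Hence $\|y_{j-1}^\perp h_j\|$ and $\|h_jy_j\|$ are both at least $\omega^{-1}e^{-\mu/8}\|h_j\|$. Since $|\det h_j|\le e^{-\mu}\|h_j\|^2$, it follows from \eqref{entry} that $y_{j-1}^\perp h_jy_j\ne0$. We also have $d(h_jh_{j+1})\ge\mu$, so \eqref{entry} gives
$$
|y_{j-1}^\perp h_jh_{j+1}y_{j+1}|\ge\omega^{-3}\|h_jh_{j+1}\|.
$$
Thus three consecutive points are distinct. Moreover,
$$
c_j=\det h_{j+2}\,\frac{(y_j^\perp h_{j+1}y_{j+1})\,(y_{j+2}^\perp h_{j+3}y_{j+3})}{(y_j^\perp h_{j+1}h_{j+2}y_{j+2})\,(y_{j+1}^\perp h_{j+2}h_{j+3}y_{j+3})},
$$
and therefore $|c_j|\le\omega^6e^{\mu/4}e^{-\mu}\le e^{-\mu/2}$.

(ii) For a given matrix $h$, at most one $y\in\mathcal Y$ satisfies $\theta^2\|hy\|<\|h\|$, and at most one satisfies $\theta^2\|y^\perp h\|<\|h\|$. So one of the three vectors fulfils both conditions on $y_j$. Finally, $e^{-\mu/2}<\theta^{-2}$.
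\end{proof}

The point of the next lemma is that $m_0$ depends neither on the field nor on the absolute value.

\begin{lemma}\label{uniform}
For $0<\eps<1$, there is an integer $m_0=m_0(C,\eps)$ with the following property. Let $m$ be a multiple of $m_0$, and let $B>0$ satisfy $\lambda(1)\le B$ and $\lambda(m)\ge\eps B$. Then, for some $\ell\le m_0$, the factorization of $\bfu$ into blocks of length $\ell$ has a contracting standard form.
\end{lemma}

\begin{proof}
Take an integer $Q\ge100(C+1)/\eps$ and put $m_0=Q^{2Q}$. The numbers $\lambda(Q^j)$, $0\le j\le2Q$, are non-increasing and lie in $[\eps B,B]$. So $\lambda(Q^j)-\lambda(Q^{j+2})\le B/Q$ for some $j\le2Q-2$. Put $n=Q^j$, $\ell=Q^{j+1}$ and $N=Q^{j+2}$. By \eqref{eqgrowth}, every factor $W$ of length $\ell$ or $2\ell$ satisfies
$$
\Bigl|\frac{d(g_W)}{|W|}-\lambda(n)\Bigr|\le\frac{(2C+2)B}{Q}\le\frac{\lambda(n)}{50}.
$$
Hence \eqref{hyp} holds with $\mu=\lambda(n)\ell/2$. Since $\mu\ge100B>48\log\theta$, Lemma~\ref{avalanche} applies.
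\end{proof}

\subsection{Arithmetic surfaces}\label{subAr}

We recall some facts from Arakelov theory; see \cite{Bost,Mo}. Let $X$ be a smooth, projective, geometrically connected curve over a number field $k$. Let $\cX$ be a regular projective model of $X$ over the ring of integers of $k$. The space $\cX(\CC)$ is the disjoint union of the Riemann surfaces given by the embeddings of $k$.

An \emph{arithmetic divisor} is a pair $\overline D=(\cD,g)$. Here $\cD$ is a divisor on $\cX$, and $g$ is a conjugation-invariant function on $\cX(\CC)$ such that $g+\log|f|$ is smooth for every local equation $f$ of $\cD$. Its curvature $\omega_{\overline D}$ is the smooth form equal to $(2\pi)^{-1}\Delta g\,dx\,dy$ outside $\cD(\CC)$. The intersection pairing is symmetric and bilinear, is invariant under pull-back to another model, and satisfies
\begin{equation}\label{inter}
\overline D\cdot\overline D'=\widehat{\deg}\bigl(\overline D'|_{\cD}\bigr)+\int_{\cX(\CC)}g\,\omega_{\overline D'}.
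\end{equation}
If $\cD$ and $\cD'$ have disjoint supports, the first term is the sum of the values of $g'$ on $\cD(\CC)$, counted with multiplicities.

We call $\overline D$ \emph{effective} if $\cD\ge0$ and $g\ge0$. The \emph{polar divisor} of a finite family $\cF\subset k(X)$ has multiplicity $\max_{f\in\cF}\max\{0,-\ord_\Gamma f\}$ along each prime divisor $\Gamma$. We use two properties.

\smallskip
\noindent\emph{Positivity.} Let $\cD'$ be the polar divisor of $\cF$, and suppose that $(1:f)_{f\in\cF}$ is a morphism from $\cX$ to a projective space. If $\omega_{\overline D'}\ge0$ and $g'\ge\log\max\{1,|f|\}$ for all $f\in\cF$, then both terms in \eqref{inter} are non-negative for every effective $\overline D$. We then say that $\overline D'$ is \emph{nef}.

\smallskip
\noindent\emph{Hodge index theorem} (Faltings and Hriljac; see \cite{Bost,Mo} for this form). If $\cD$ has degree zero on $X$, then $\overline D^2\le0$. In particular, the Cauchy--Schwarz inequality holds for such divisors.

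\section{Limit points over function fields}\label{secFF}

In this section we prove Theorem~\ref{thm3} for $F=\Qbar(X)$. Suppose that it fails. Then there are points $P_1,P_2,P_3$ of $X$ at which $\Lambda>0$, such that the limit points at $P_1$ and $P_2$ are distinct elements $\xi_1,\xi_2$ of $\PP^1(F)$, and the limit point at $P_3$ is neither of them. By Lemmas~\ref{growth} and~\ref{avalanche}, there is a contracting Stieltjes form at each $P_i$. Choose a totally imaginary number field $k\subset\CC$ over which all these data are defined.

Let $\cF_m$ be the family of the functions $e^2/\det g_W$, where $W$ is a factor of length $m$ and $e$ is an entry of $g_W$. It has at most $4Cm$ members. At a complex point $s$ of $X$ which is not a pole of $\cF_1$, the $g_a$ specialize to elements of $\PGL_2(\CC)$. We write $\lambda_s(m)$, $\Lambda_s$ and $\xi(s)$ for the corresponding growth rates, Lyapunov exponent and limit point. Put
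$$
\Theta=3+\frac12\log\Bigl(1+\sum_{f\in\cF_1}|f|^2\Bigr),\qquad
\Psi=2+\frac12\log\Bigl(1+\sum_{f\in\cF_m}|f|^2\Bigr).
$$
Since $m\lambda_s(m)=\log(4\max_{f\in\cF_m}|f(s)|)\ge\log2$, we have, uniformly in $s$ and for $m\ge2$,
\begin{equation}\label{PsiTheta}
\Theta(s)\ge\lambda_s(1)+1,\qquad m\lambda_s(m)\le\Psi(s)\le m\lambda_s(m)+O(\log m).
\end{equation}
Let $\eps>0$ be a small rational number. Let $m$ be a multiple of $m_0(C,\eps/2)$ such that $\eps m$ is an integer and the error term in \eqref{PsiTheta} is at most $\eps m/2$. Then $\Psi\le m\Theta$.

Put $\cF'=\cF_m\cup\{f^{\eps m}:f\in\cF_1\}$. By resolution of singularities for arithmetic surfaces, there is a regular projective model $\cX$ with the two following properties. First, $(1:f)_{f\in\cF_1}$ and $(1:f)_{f\in\cF'}$ are morphisms. Second, every coefficient of every standard form with blocks of constant length $\ell\le m$ is a morphism from $\cX$ to $\PP^1$. Only finitely many functions are involved. Let $\cD_m$ be the polar divisor of $\cF_m$ on $\cX$, and put
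$$
\cE=\max\{\cD_m-\eps m\cD_1,\,0\}.
$$
Fix a smooth convex function $\chi$ which vanishes exactly on $(-\infty,0]$ and satisfies $\chi(t)=t-1$ for $t\ge2$. Set
$$
\Upsilon=\chi(\Psi-\eps m\Theta),\qquad \overline E=(\cE,\Upsilon),\qquad \overline H=(\cD_1,\Theta).
$$
Both $\overline E$ and $\overline H$ are arithmetic divisors, and $\overline H^2$ does not depend on $\eps$, $m$ or $\cX$.

\begin{lemma}\label{nef}
The divisors $\overline H$ and $\overline E+\eps m\overline H$ are nef. The divisors $\overline E$ and $m\overline H-\overline E$ are effective.
\end{lemma}

\begin{proof}
The functions $\Theta$ and $\Psi$ are subharmonic outside their poles, and $\overline H$ is clearly nef. The polar divisor of $\cF'$ is $\cE+\eps m\cD_1$. The function $\Upsilon+\eps m\Theta$ is subharmonic outside its poles, because $0\le\chi'\le1$ and $\chi''\ge0$. It is at least $\max\{\eps m\Theta,\Psi-1\}$, hence at least $\log\max\{1,|f|\}$ for $f\in\cF'$. Finally, $0\le\cE\le\cD_m\le m\cD_1$ and $0\le\Upsilon\le\Psi\le m\Theta$.
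\end{proof}

We now split $\overline E$ according to the limit point. For the absolute value $e^{-\ord_\Gamma}$ attached to a prime divisor $\Gamma$, the multiplicity of $\cD_m$ along $\Gamma$ is $m\lambda(m)$. If $\Gamma$ is a component of $\cE$, then $\lambda(m)>\eps\lambda(1)$, and Lemma~\ref{uniform} gives a contracting standard form. We say that $\Gamma$ has \emph{type} $i\in\{1,2\}$ if the limit point for $\ord_\Gamma$ is $\xi_i$, and type $0$ otherwise.

Let $\cU$ be the open subset of $\cX(\CC)$ where $0<\Upsilon\le\infty$, and let $s_0\in\cU\setminus\cD_1(\CC)$. By \eqref{PsiTheta} we have $\lambda_{s_0}(m)\ge\eps\Theta(s_0)/2$, so Lemma~\ref{uniform} gives a contracting standard form at $s_0$. Being such a form amounts to finitely many open conditions. Thus the same rule gives a contracting form for all $s$ near $s_0$, and its data are holomorphic in $s$. By \eqref{worp} and Lemma~\ref{limit}, $s\mapsto\xi(s)$ is a holomorphic map from $\cU\setminus\cD_1(\CC)$ to $\PP^1(\CC)$. We say that a connected component of $\cU$ has type $i\in\{1,2\}$ if this map coincides there with $\xi_i$, and type $0$ otherwise.

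\begin{lemma}\label{types}
Two components of $\cE$ which meet have the same type. If $\Gamma$ is a horizontal component of $\cE$ and $Q\in\Gamma(\CC)$, then the component of $\cU$ containing $Q$ has the type of $\Gamma$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a component of $\cE$, and take the standard form given by Lemma~\ref{uniform} for $\ord_\Gamma$. Let $x$ be a closed point of $\Gamma$, with local ring $(\cO_x,\fm_x)$, and let $\pi$ be a local equation of $\Gamma$. The coefficients $c_j$ are morphisms to $\PP^1$ which vanish along $\Gamma$, so they lie in $\pi\cO_x$. Hence the form is also contracting for the $\fm_x$-adic valuation $\ord_x$.

Let $i\in\{1,2\}$, and write $T^{-1}\xi_i=(a:b)$ with $a,b\in\cO_x$. The elements $r_N=a-b\Phi_N$ lie in $\cO_x$, and $r_{N'}-r_N\in\pi^N\cO_x$ for $N'\ge N$. By Lemma~\ref{limit}, the limit point for $\ord_\Gamma$ is $\xi_i$ if and only if $r_N\in\pi^N\cO_x$ for all $N$. The limit point for $\ord_x$ is $\xi_i$ if and only if $r_N$ tends to $0$ in the $\fm_x$-adic topology. These two conditions are equivalent, since the ideals $\pi^N\cO_x$ are closed by Krull's theorem. The second one does not involve $\Gamma$, and the first assertion follows.

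If $Q\in\Gamma(\CC)$, the $c_j$ vanish at $Q$. The form therefore specializes to a contracting form on a punctured neighbourhood of $Q$, where
\begin{equation}\label{local}
\xi(s)=T(s)\,\Phi\bigl(c_1(s),c_2(s),\ldots\bigr).
\end{equation}
By \eqref{worp}, this function coincides with $\xi_i$ if and only if the order of $T^{-1}\xi_i-\Phi_N$ at $Q$ tends to infinity, that is, if and only if $\Gamma$ has type $i$.
\end{proof}

For $i=0,1,2$, let $\cE_i$ be the part of $\cE$ of type $i$. Let $\Upsilon_i$ be equal to $\Upsilon$ on the components of $\cU$ of type $i$, and to $0$ elsewhere. All derivatives of $\Upsilon$ vanish outside $\cU$, so $\Upsilon_i$ is smooth across the boundary of $\cU$. Types are invariant under complex conjugation. By Lemma~\ref{types}, the pairs $\overline E_i=(\cE_i,\Upsilon_i)$ are effective arithmetic divisors with sum $\overline E$. By the same lemma and \eqref{inter}, we have $\overline E_i\cdot\overline E_j=0$ for $i\ne j$. Lemma~\ref{nef} now gives
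\begin{equation}\label{self}
\overline E_i^2=\overline E_i\cdot\overline E\ge-\eps m\,\overline E_i\cdot\overline H\ge-\eps m^2\,\overline H^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm3} for function fields]
In this proof, $\eps$ is small and the implied constants do not depend on $\eps$ or $m$. For $i=1,2$, the multiplicity of $\cE$ at $P_i$ is at least $m(\Lambda-\eps\lambda(1))$, where $\Lambda$ and $\lambda(1)$ refer to the place $P_i$. The closure of $P_i$ in $\cX$ is thus a component of type $i$, and the degree $e_i$ of $\cE_i$ on $X$ satisfies $m\ll e_i\ll m$. The divisor with rational coefficients
$$
\overline D=\frac{\overline E_1}{e_1}-\frac{\overline E_2}{e_2}
$$
has degree zero, and $-\overline D^2\ll\eps$ by \eqref{self}. Its function $\gamma_\eps=\Upsilon_1/e_1-\Upsilon_2/e_2$ satisfies $|\gamma_\eps|\ll\Theta$.

Let $X^\circ$ be the Riemann surface given by the inclusion $k\subset\CC$, with the poles of $\cF_1$ removed. It is connected. Let $\varphi$ be a smooth real function with compact support in $X^\circ$. Extend it by symmetry to the conjugate surface, and by zero to the others. The Hodge index theorem gives
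$$
\Bigl|\int_{X^\circ}\gamma_\eps\,\Delta\varphi\;dx\,dy\Bigr|^2\ll\bigl(\overline D\cdot(0,\varphi)\bigr)^2\le\overline D^2\,(0,\varphi)^2\ll_\varphi\eps.
$$
The functions $\gamma_\eps$ are locally uniformly bounded on $X^\circ$. Along a sequence of values of $\eps$ tending to $0$, they converge weakly to a function $\gamma$, which is harmonic by Weyl's lemma.

Formula \eqref{local} holds on a punctured neighbourhood of each $P_i$, for the contracting form fixed at the beginning of this section. These neighbourhoods do not depend on $\eps$. Near $P_3$, the map $\xi(s)$ coincides neither with $\xi_1$ nor with $\xi_2$ on any non-empty open set. Hence all the $\gamma_\eps$ vanish there, and the harmonic function $\gamma$ is identically zero.

Near $P_1$, choose a disc $V$ with compact closure in $X^\circ$ on which the form specializes, with coefficients of absolute value at most $1/8$. For $s\in V$ we have $\xi(s)=\xi_1(s)$ and, by Lemma~\ref{limit}, $\Psi(s)\ge m\Lambda_s\gg m$. Since $\Theta$ is bounded on $V$ and $m\ge1/\eps$, the disc $V$ lies in a component of $\cU$ of type $1$, and $\Upsilon\gg m$ on $V$. Thus $\gamma_\eps\gg1$ on $V$, which contradicts $\gamma=0$.
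\end{proof}

\section{Limit points over number fields}\label{secNF}

Suppose that Theorem~\ref{thm3} fails for a number field $K$. Let $v_1,v_2,v_3$ be places with positive Lyapunov exponents, such that the limit points at $v_1$ and $v_2$ are distinct elements $\xi_1,\xi_2$ of $\PP^1(K)$, and the limit point at $v_3$ is neither of them. If $\bfu$ were ultimately periodic, we would have $G_{n+q}=gG_n$ for large $n$, with a fixed non-scalar matrix $g$. This matrix would fix the three limit points, which is impossible. So Lemma~\ref{return} applies.

Consider the factorization of $\bfu$ into return words to its prefix of length $\ell$. By Lemmas~\ref{return} and~\ref{growth}, there is $\kappa>0$ such that \eqref{hyp} holds with $\mu=2\kappa\ell$ at the three places, for all large $\ell$. Lemma~\ref{avalanche} gives, for each $i$, a standard form whose coefficients satisfy
\begin{equation}\label{small}
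0<|c_j|_{v_i}\le e^{-\kappa\ell}.
\end{equation}

The derived words have at most $2C^3$ letters. We may therefore restrict $\ell$ to an infinite set $\cL$ along which the following holds. The alphabet $\{1,\ldots,r\}$ of $\bfu^{(\ell)}$ is constant. The three rules, viewed as functions of letters of $\bfu^{(\ell)}$, are constant. The words $\bfu^{(\ell)}$ converge to a word $\bfu^*$, which is linearly recurrent with constant $2C^3$.

Let $R_\ell\in\GL_2(K)^r$ be the tuple of the matrices of the return words. Its logarithmic height is $O(\ell)$. By the Noetherian property, we may shrink $\cL$ so that, for all infinite subsets $\cL'$ of $\cL$, the sets $\{R_\ell:\ell\in\cL'\}$ have the same Zariski closure $Z$ over $\Qbar$. Then $Z$ is irreducible and defined over $K$, and a proper closed subset of $Z$ contains $R_\ell$ for only finitely many $\ell$.

Let $\tilde g_1,\ldots,\tilde g_r\in\GL_2(K(Z))$ be the coordinate matrices. Apply the $i$-th rule to these matrices and to the word $\bfu^*$. Any finite number of the resulting vectors $z_j$ specialize at $R_\ell$, for large $\ell$, to the vectors used for $\bfu$ at $v_i$. In particular, three consecutive points are distinct, and we get a Stieltjes form over $K(Z)$. We denote its initial map by $T^{(i)}$, its coefficients by $c^{(i)}_j$, and the finite set of these coefficients by $\mathcal C_i$. For large $\ell$, the values of the functions of $\mathcal C_i$ at $R_\ell$ satisfy \eqref{small}. For $i=1,2$, put
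$$
\zeta_i=(T^{(i)})^{-1}\xi_i,\qquad \eta_i=(T^{(3)})^{-1}\xi_i.
$$
Let $Y$ be a smooth projective variety over $\Qbar$, birational to $Z$, on which the $\zeta_i$, the $\eta_i$ and the functions of $\mathcal C_1\cup\mathcal C_2\cup\mathcal C_3$ are morphisms to $\PP^1$.

\begin{proposition}\label{lift}
For $i=1,2$, there is a point $P_i\in Y(\Qbar)$ at which the functions of $\mathcal C_i$ vanish, and such that $\zeta_i=\Phi(c^{(i)}_1,c^{(i)}_2,\ldots)$ in the completed local ring of $Y$ at $P_i$.
\end{proposition}

\begin{proof}
Let $\psi$ be the rational map from $Z$ to an affine space whose coordinates are $\zeta_i-1$ and the functions of $\mathcal C_i$. Denote the corresponding variables by $X_0$ and $X_c$, $c\in\mathcal C_i$. Put $Q_\ell=\psi(R_\ell)$, a point of height $O(\ell)$. Define
$$
f=1+X_0-\Phi,\qquad f_N=1+X_0-\Phi_N,
$$
where the $j$-th argument of $\Phi$ and $\Phi_N$ is the variable attached to $c^{(i)}_j$. By \eqref{worp}, $f$ is a power series with rational coefficients which converges near the origin over $\CC$, and $f-f_N$ has order at least $N$. By Lemma~\ref{limit}, \eqref{worp} and \eqref{small}, we have, for fixed $N$ and large $\ell$,
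\begin{equation}\label{approx}
\|Q_\ell\|_{v_i}\ll e^{-\kappa\ell},\qquad |f_N(Q_\ell)|_{v_i}\ll_N e^{-N\kappa\ell}.
\end{equation}
Let $V$ be the Zariski closure of the image of $\psi$. It is irreducible and defined over $K$. Since the $Q_\ell$ are non-zero and tend to the origin, $V$ contains the origin and has dimension $n\ge1$. Let $(\cO,\fm)$ be its local ring over $K$ at the origin.

We claim that $\widehat\cO/(f)$ has dimension $n$. Otherwise, the Hilbert--Samuel function of this ring gives
$$
\dim_K\cO/\bigl((f_N)+\fm^N\bigr)=O(N^{n-1}).
$$
The polynomials of degree at most $D$ span a space of functions on $V$ of dimension at least $D^n/n!$. Let $M$ be a positive integer, take $D$ large, and put $N=MD$. Then some polynomial $A$ over $K$, of degree at most $D$, is non-zero on $V$ and lies in $(f_N)+\fm^N$. Each element of $\cO$ is bounded at the points $Q_\ell$ for large $\ell$, so \eqref{approx} gives
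$$
\log|A(Q_\ell)|_{v_i}\le-MD\kappa\ell+O_A(1).
$$
On the other hand, $A(Q_\ell)\ne0$ for large $\ell$, by the choice of $\cL$. Liouville's inequality then gives $\log|A(Q_\ell)|_{v_i}\ge-\kappa'D\ell-O_A(1)$, where $\kappa'$ does not depend on $A$, $D$ or $M$. This is a contradiction when $M>\kappa'/\kappa$, and the claim follows.

Embed $\Qbar$ in $\CC$. The analytic germ defined by $f=0$ in $V(\CC)$ at the origin has the same Hilbert--Samuel function as $\widehat\cO/(f)$, so it has dimension $n$. Hence $f$ vanishes identically on non-empty open subsets of $V(\CC)$ arbitrarily close to the origin. The map $\psi$ extends to a surjective morphism from $Y$ to the closure of $V$ in a product of projective lines. By compactness, the preimages of these open subsets accumulate at a point of $\psi^{-1}(0)$. Since $Y$ is smooth, $f\circ\psi$ vanishes identically near that point.

By the identity theorem, the points of $\psi^{-1}(0)$ at which the germ of $f\circ\psi$ is zero form an open and closed subset of $\psi^{-1}(0)$. This subset is a non-empty union of connected components of an algebraic set over $\Qbar$. It therefore contains an algebraic point $P_i$.
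\end{proof}

\begin{lemma}\label{third}
There is a point $P_3\in Y(\Qbar)$ at which $1/\eta_1$, $1/\eta_2$ and the functions of $\mathcal C_3$ all vanish.
\end{lemma}

\begin{proof}
We work at the place $v_3$. Let $i\in\{1,2\}$, and let $y_0$ be a vector of norm $1$ representing $\xi_i$. By the second estimate in \eqref{eqlimit}, Lemma~\ref{avalanche}(i) applies for large $\ell$ to $y_0$ and to the vectors $y_1,y_2,\ldots$ of the third rule, with $\omega$ independent of $\ell$. By \eqref{frames}, we get $|1/\eta_i(R_\ell)|_{v_3}\le e^{-\kappa\ell}$.

The functions in the statement define a morphism from $Y$ to a product of projective lines. Its image is closed and defined over $K$. It contains a sequence of $K$-rational points tending to the origin for $v_3$, so it contains the origin.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3} for number fields]
Choose $P_0\in Y(\Qbar)$ at which the $\tilde g_a$, and the finitely many matrices and coefficients of the three Stieltjes forms, are regular and invertible. There is an irreducible curve in $Y$, defined over $\Qbar$, through $P_0,P_1,P_2,P_3$. Let $X$ be its normalization, and choose on $X$ points above the $P_i$, which we denote by the same letters.

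The matrices $\tilde g_a$ and the three forms restrict to $\Qbar(X)$, and the $i$-th form is contracting at $P_i$. By Proposition~\ref{lift} and Lemma~\ref{limit}, the limit points for the word $\bfu^*$ at $P_1$ and $P_2$ are the constants $\xi_1$ and $\xi_2$. The limit point at $P_3$ is $T^{(3)}\Phi$, where $\Phi$ takes the value $1$ at $P_3$. By Lemma~\ref{third}, it is neither $\xi_1=T^{(3)}\eta_1$ nor $\xi_2=T^{(3)}\eta_2$. This contradicts the result of Section~\ref{secFF}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $K'$ be the Galois closure of $K(\xi)$ over $K$. Then $\xi$ is the limit point at a place of $K'$. Since the $G_n$ are defined over $K$, every conjugate of $\xi$ over $K$ is the limit point at a conjugate place. By Theorem~\ref{thm3}, $\xi$ has exactly two conjugates, and every limit point at a place of $K'$ is one of them. Represent them by conjugate vectors $x_1$ and $x_2$.

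If $\bfu$ is ultimately periodic, there are clearly finitely many tails. Otherwise, let $\ell$ be large and let $n\le2C^4\ell$ be such that $u_{n+1}\ldots u_{n+\ell}$ is a prefix of $\bfu$. Then $G_{n+\ell}=G_nG_\ell$. Put
$$
\beta=\frac{(x_1^\perp G_nx_1)\,(x_2^\perp G_nx_2)}{\det G_n}\in K'.
$$
Let $w$ be a place of $K'$ with positive exponent $\Lambda_w$, and let $x\in\{x_1,x_2\}$ represent the limit point at $w$. The determinant of the rows $x^\perp G_{n+\ell}$ and $x^\perp G_\ell$ is $\pm(x^\perp G_nx)\det G_\ell$. We estimate these rows by \eqref{eqlimit}, and the other factor of $\beta$ trivially. This gives
$$
\log|\beta|_w\le\frac{d(G_n)-d(G_{n+\ell})-d(G_\ell)}{2}+O(1)=-\Lambda_w\ell+o(\ell).
$$
At a place with zero exponent we have $\log|\beta|_w\le o(\ell)$. Outside a finite set of places, independent of $n$ and $\ell$, we have $|\beta|_w\le1$. The product formula shows that $\beta=0$ for large $\ell$. The two factors of its numerator are conjugate, so both vanish, and $G_n$ fixes $\xi$.

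By Lemma~\ref{return}, every return word occurs among $W_1,\ldots,W_{2C^3}$, whose total length is at most $2C^4\ell$. Hence $g_W$ fixes $\xi$ for every return word $W$. Each tail is therefore of the form $g_V^{-1}\xi$, where $V$ is a prefix of a return word, and there are only finitely many of these.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Take $g_a=\left(\begin{smallmatrix}a&1\\1&0\end{smallmatrix}\right)$. The columns of $G_n$ represent two consecutive convergents of \eqref{cf}. Since the letters are positive and finite in number, $\|G_n\|$ grows exponentially, while $|\det G_n|=1$. Thus $\Lambda>0$ at the given real place of $K$, the limit point is $\xi$, and its tails are the complete quotients. Theorem~\ref{thm2} gives the result.
\end{proof}

\end{document}
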